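\documentclass[aps,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{Relativistic field theories in a magnetic background as
noncommutative field theories: A nonperturbative analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On the lowest Landau level, the Nambu--Jona-Lasinio model with a large
number of colors $N$ is known to reduce to a noncommutative field theory
(NCFT) whose one-loop propagator shows no UV/IR mixing. We construct this
NCFT nonperturbatively for every $N\geq 1$, every coupling and every
spatial dimension $d\geq 2$. A cutoff is needed only along the field, and
none is needed for a field of maximal rank in even $d$. We prove that UV/IR
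mixing is absent from all exact retarded functions of the composites: at
frequencies in the upper half plane they are analytic at all real momenta,
and a transverse cutoff can be removed uniformly in the momenta. The
Gaussian damping of every leg holds exactly, and signals propagate inside
a cone that does not depend on $N$. For a field of maximal rank we also
prove that the vacuum functions in infinite volume and in the chiral limit
converge to those of the tree level NCFT as $N\to\infty$, with an error
$O(N^{-1/2})$ for even $d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Most noncommutative field theories (NCFT; see the reviews \cite{DNS})
suffer from UV/IR mixing \cite{MRS}. Their nonplanar loops turn ultraviolet
divergences into singularities at small external momenta, and the removal
of the cutoff does not commute with the limit of zero momentum. Exceptions
are known among exactly solvable or specially modified models
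\cite{special}. An exception that comes from ordinary relativistic dynamics
was found by Gorbar and Miransky \cite{GM}. They considered the
Nambu--Jona-Lasinio (NJL) model with $N$ colors on the lowest Landau level
(LLL) and showed that, at large $N$, its neutral composites form a NCFT
with a Gaussian form factor on each leg of each vertex. They concluded that
this NCFT has no UV/IR mixing and that, for a magnetic field of maximal
rank, it is finite for even spatial dimension $d$ and
quasi-(1+1)-dimensional for odd $d$. The construction was later extended to
QED, QCD and the $O(N)$ model \cite{GHM,JS}; for a review, see
Ref.~\cite{MS}.

The evidence for these conclusions is perturbative. The action of
Ref.~\cite{GM} is used in the $1/N$ expansion, and the mixing was tested on
a one-loop nonplanar correction to the pion propagator. We know of no
stronger result for this model. The form factors make the transverse
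integrals of an individual diagram converge in the ultraviolet, but they do
not control the sum of the diagrams, which moreover contain a massless
pion.

In this paper we treat the model without any expansion. Our main conclusion
is that it defines a NCFT without UV/IR mixing for every finite $N$ and
every coupling, and that this holds for retarded functions with any number
of legs. We also show that the NCFT of Ref.~\cite{GM} is the true
$N\to\infty$ limit of the exact theory when the volume is taken to infinity
first.

The method combines two known ideas. The first is that bilocal color
singlets obey closed equations in which $1/N$ plays the role of the Planck
constant \cite{largeN}. The second is the Lieb--Robinson bound on
commutators \cite{LR}. Such bounds, and the infinite volume dynamics that
follows from them, have been established for continuum fermions with
smeared interactions \cite{GNRS} and, closest to our setting, for
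interacting fermions on Landau levels \cite{BD} (see also Ref.~\cite{DN}).
There are versions for multiple commutators on a lattice \cite{BP} and for
mean-field particle systems \cite{ES}. A bound governed by the norm of the
interaction density would, however, give a velocity of order $N$ here. The
new technical ingredient is an estimate for all multiple commutators that
respects the large $N$ counting and retains the Gaussian factor of every
leg. Rigorous large $N$ results for four-fermion models without a magnetic
field were obtained by other methods in Refs.~\cite{KMR}.

The plan is the following. Section~\ref{s2} collects the properties of one
particle on the LLL that drive the argument. In Section~\ref{s3} we derive
the exact equation of motion of the NCFT and take the infinite volume
limit. The absence of UV/IR mixing is proved in Section~\ref{s4}, and the
large $N$ limit is treated in Section~\ref{s5}. Up to that point the field
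has maximal rank; Section~\ref{s6} deals with lower rank.
Section~\ref{s7} contains a summary. The properties of the vacuum used in
Section~\ref{s5} are derived in Appendices A and B.

\section{One-particle model}
\label{s2}

Let the field strength have $n=[d/2]$ nonzero skew-eigenvalues $B^l$,
oriented so that $eB^l>0$. In the $l$-th transverse plane we measure
coordinates in units of $\ell_l=|eB^l|^{-1/2}$ and momenta in units of
$1/\ell_l$. For odd $d$ there is also a longitudinal coordinate $z$, and
$x=(x_\perp,z)$. As in Ref.~\cite{GM}, this direction needs a cutoff
$\Lambda$. We introduce it by multiplying each fermion field in the
interaction by $e^{-k_z^2/2\Lambda^2}$. For even $d$, all terms with $z$,
$k_z$ or $\Lambda$ below are to be omitted.

The projected field at the point $x$ annihilates a particle in a normalized
wave packet $|x\rangle$. The overlap of two packets is
\be
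K(x,y)=\langle x|y\rangle=\exp\left[\frac i2\,x\wedge y
-\frac14(x_\perp-y_\perp)^2-\frac{\Lambda^2}{4}(z_x-z_y)^2\right],
\label{K}
\ee
where $x\wedge y=\sum_l(x^{2l-1}y^{2l}-x^{2l}y^{2l-1})$. Let
$\nu_\perp=\prod_l(|eB^l|/2\pi)$ be the density of LLL states. We put
$\nu=\nu_\perp$ for even $d$ and $\nu=\nu_\perp\Lambda/2\sqrt\pi$ for odd
$d$, and denote by $d\mu(x)$ the physical volume element multiplied by
$\nu$. A potential $f(x)$ then acts on the LLL as
\be
P[f]=\int d\mu(w)\,f(w)\,|w\rangle\langle w|,\qquad
P[1]=F(k_z)\equiv e^{-k_z^2/\Lambda^2}.
\label{P}
\ee

We need three facts. The first two concern the transverse factor only. In
each plane, $|x\rangle$ is the oscillator coherent state with the label
$\zeta_x=(x^1+ix^2)/\sqrt2$. For a plane wave, Eq.~(\ref{P}) is therefore
the antinormally ordered operator
$e^{i\bar\zeta_p a}e^{i\zeta_p a^\dagger}$, which is $e^{-|\zeta_p|^2/2}$
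times a displacement operator \cite{GJ}. Hence, for real $p$,
\be
P[e^{ip\cdot w}]\,|x\rangle=e^{-p^2/4}\times(\mbox{phase})\times
|x+\tilde p\rangle ,
\label{shift}
\ee
where $\tilde p$ is $p$ rotated by $\pi/2$ in each plane. This is the
dipole picture of Ref.~\cite{BS}. It also shows that the Weyl symbol of
$P[f]$ is $e^{\nabla_\perp^2/4}f$, the smeared field of Ref.~\cite{GM}.

The second fact is a converse. Let $g(x,y)$ be a bounded function such that
$e^{(x^2+y^2)/4}g(x,y)$ is entire in $\bar\zeta_x$ and $\zeta_y$, and let
$g(x,x)=e^{ip\cdot x}g(0,0)$. Such a function is determined by its
diagonal. Since
$\langle x|P[e^{ip\cdot w}]|x\rangle=e^{-p^2/2}e^{ip\cdot x}$, we must have
$g(x,y)=g(0,0)\,e^{p^2/2}\langle x|P[e^{ip\cdot w}]|y\rangle$. Taking
$x=\tilde p$, $y=0$ and using Eq.~(\ref{shift}), we obtain
\be
|g(0,0)|\leq e^{-p^2/4}\sup_{x,y}|g(x,y)| .
\label{diag}
\ee

The third fact is that the packets are localized. With $G>0$ the
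four-fermion coupling, define the energy $\lambda=G\nu$ and the distance
\be
|x|=|x_\perp|+\eta|z|,\qquad \eta=\min(\lambda,\Lambda).
\ee
Because $\eta\leq\Lambda$, Eq.~(\ref{K}) gives
\be
|K(x,w)|\,e^{|x-w|}\leq e^2,\qquad
\int d\mu(w)\,|K(x,w)|\,e^{|x-w|}\leq b ,
\label{b}
\ee
where the number $b$ depends only on $d$.

\section{The NJL model at finite $N$ as a NCFT: The equation of motion}
\label{s3}

The NJL interaction is
$(G/2N)[(\bar\psi\psi)^2+(\bar\psi i\gamma^5\psi)^2]$, with reducible Dirac
matrices for even $d$. Two spinor components survive on the LLL. On them
$\gamma^0$, $i\gamma^0\gamma^5$ and, for odd $d$, $\gamma^0\gamma^d$ act as
the Pauli matrices $\tau_1$, $\tau_2$ and $\tau_3$. We write the projected
field as $\sqrt\nu\,c_{i\alpha}(x)$, where $i$ is the color index and
$\{c_{i\alpha}(x),c^\dagger_{j\beta}(y)\}
=\delta_{ij}\delta_{\alpha\beta}K(x,y)$. The composites are described by
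\be
\rho_{\alpha\beta}(x,y)=\frac1N\sum_{i=1}^N
c^\dagger_{i\beta}(y)c_{i\alpha}(x),\qquad
s_a(x)=\tr\,\tau_a\rho(x,x),\quad a=1,2 .
\ee
By the Pauli principle, $\|\rho_{\alpha\beta}(x,y)\|\leq1$ and
$\|s_a(x)\|\leq1$. The commutator of two entries of $\rho$ has norm at most
$2/N$. The Hamiltonian is
\be
H=H_0+V,\qquad V=-\frac{\lambda N}{2}\int d\mu(w)
\left[s_1(w)^2+s_2(w)^2\right],
\label{H}
\ee
where $H_0$ is the second quantization of $\tau_3k_z$. The free evolution
moves the two chiralities rigidly in opposite directions. It acts on $\rho$
by a map $U_t$ that shifts $z_x$ and $z_y$ by $\pm t$.

The anticommutation relations give $iN[\rho,s_a(w)]=L_{a,w}\rho$, where
\be
(L_{a,w}u)(x,y)=i\left[K(x,w)\,\tau_a u(w,y)-u(x,w)\tau_a\,K(w,y)\right].
\label{L}
\ee
Let $A\circ A'=(AA'+A'A)/2$ and
\be
\cB(u,v)=\sum_{a=1,2}\int d\mu(w)\,
\left[\tr\,\tau_a u(w,w)\right]\circ L_{a,w}v .
\label{B}
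\ee
Then $i[V,\rho]=\lambda\cB(\rho,\rho)$, and the Heisenberg equation is
\be
\rho(t)=U_t\rho(0)+\lambda\int_0^tdt'\,U_{t-t'}\cB(\rho(t'),\rho(t')).
\label{eom}
\ee
We abbreviate integral equations of this type as
$\nabla_t\rho=\lambda\cB(\rho,\rho)$. In terms of the fields
$\sigma=-\lambda s_1$ and $\pi=-\lambda s_2$, Eq.~(\ref{eom}) reads
\be
i\partial_t\rho=\left[\tau_3k_z+\tau_1P[\sigma]+\tau_2P[\pi],\ \rho\right],
\label{star}
\ee
where the commutator is taken in the one-particle space and products of
quantum operators are symmetrized. For Weyl symbols the right hand side is
a star commutator containing the smeared fields $\Sigma$ and $\Pi$. When
$\rho$ is a $c$-number, Eq.~(\ref{star}) describes fermions moving in their
self-consistent field, so it is the real time equation of motion of the
action of Ref.~\cite{GM}. Thus this noncommutative equation is exact at
finite $N$. The number $N$ enters only through the commutators of the
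initial data.

To estimate its solutions, we use weights of the form
\be
W(x,y)=\prod_j\exp\left[-\min\{\phi_j(x),\phi_j(y)\}\right].
\label{W}
\ee
We call $W$ admissible if the functions $\phi_j$ are bounded and their
Lipschitz constants with respect to $|x|$ add up to at most one. Let
\be
\|u\|_W=\sup_{x,y,\alpha,\beta}\|u_{\alpha\beta}(x,y)\|/W(x,y).
\ee
The case $W=1$ is included, and $\|\rho(t)\|_1\leq1$ at all times by
unitarity. If the product $WW'$ is admissible, then
\be
W(w,w)W'(w,y)\leq(WW')(w,y)\leq e^{|x-w|}(WW')(x,y),
\ee
and similarly for the second argument. Equation (\ref{B}) contains two
values of $a$, two terms in the trace and two terms in $L_{a,w}$. Together
with Eq.~(\ref{b}) this gives
\be
\|\cB(u,v)\|_{WW'}\leq8b\,\|u\|_W\|v\|_{W'},\qquad
\|U_tu\|_W\leq e^{\eta|t|}\|u\|_W .
\label{bilinear}
\ee
Now suppose that a bounded $u$ satisfies
\be
\nabla_tu=\lambda\left[\cB(u,\rho')+\cB(\rho'',u)+{\cal J}\right],
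\qquad \|\rho'\|_1,\ \|\rho''\|_1\leq1 .
\label{linear}
\ee
Equation (\ref{bilinear}) and the Gronwall inequality yield our basic
estimate,
\be
\|u(t)\|_W\leq e^{\Gamma|t-t'|}\left(\|u(t')\|_W
+\frac{\sup\|{\cal J}\|_W}{16b}\right),\qquad
\Gamma=(16b+1)\lambda ,
\label{basic}
\ee
where the supremum is taken over the times between $t'$ and $t$.

As a first application, we take the infinite volume limit, along the lines
of Refs.~\cite{GNRS,BD}. If the integral in Eq.~(\ref{H}) is restricted to
a bounded region $X$, the interaction $V_X$ is a bounded operator. The
evolution $\rho^X(t)$ then exists and obeys Eq.~(\ref{eom}) with $w\in X$
in Eq.~(\ref{B}). For $X\subset X'$, the difference $\rho^{X'}-\rho^X$
vanishes at $t=0$ and obeys Eq.~(\ref{linear}) with $w\in X$, where
${\cal J}$ is the part of $\cB(\rho^{X'},\rho^{X'})$ with
$w\in X'\setminus X$. Take in Eq.~(\ref{W}) a single function $\phi$, the
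distance to the complement of $X$. Then $\|{\cal J}\|_W\leq8b$, and
\be
\|\rho^{X'}(t)-\rho^X(t)\|_W\leq\tfrac12\,e^{\Gamma|t|}.
\label{volume}
\ee
At fixed $x$ and $y$, the weight $W(x,y)$ tends to zero as $X$ grows, so
$\rho^X(t)$ converges in norm. The limit is a group of automorphisms of the
algebra generated by $\rho$. It satisfies Eq.~(\ref{eom}) and commutes with
magnetic translations and chiral rotations. For even $d$ no cutoff of any
kind remains.

\section{The NJL model at finite $N$ as a NCFT: Absence of UV/IR mixing}
\label{s4}

In any translationally invariant state, consider the $(k+1)$-point
functions
\be
r(t,x)=(iN)^k\Big\langle\Big[\cdots\big[s_{a_0}(0,0),
s_{a_1}(x_1,t_1)\big],\cdots,s_{a_k}(x_k,t_k)\Big]\Big\rangle
\label{r}
\ee
and their Fourier transforms
\be
R(t,p)=\int\prod_{j=1}^kd\mu(x_j)\,e^{ip_j\cdot x_j}\;r(t,x),\qquad
p_0\equiv-\sum_{j=1}^kp_j .
\ee
The times may be in any order, and $T$ denotes the length of the smallest
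interval containing $0,t_1,\dots,t_k$. For $0>t_1>\dots>t_k$,
Eq.~(\ref{r}) is the $k$-th order response of $\langle s_{a_0}\rangle$ to a
term $-N\int d\mu\,J_as_a$ in $H$. The retarded function $\chi(\omega,p)$
is the integral of $R\,e^{-i\sum\omega_jt_j}$ over this region, summed over
the permutations of the legs $1,\dots,k$.

In this Section we prove the following statements for all $N\geq1$ and
$G>0$. The constants $C_k$ depend only on $k$.

$i$) The composites have a light cone that is independent of $N$:
\be
|r(t,x)|\leq2C_k\exp\Big[(2k-1)\Gamma T-\frac1k\sum_{j=1}^k|x_j|\Big].
\label{cone}
\ee

$ii$) Every leg is damped by the Gaussian form factor. For real momenta,
\be
|R(t,p)|\leq2C_k\,e^{(2k-1)\Gamma T}
\exp\Big[-\frac14\sum_{j=0}^kp_{j\perp}^2\Big].
\label{gauss}
\ee

$iii$) Let $\delta=\min_j\im\omega_j>0$. Then $\chi(\omega,p)$ is analytic
in the domain
\be
\max_{1\leq j\leq k}\left\{|\im p_{j\perp}|,\ \frac{|\im p_{jz}|}{\eta}
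\right\}<\frac1k\min\left\{1,\frac{\delta}{(2k-1)\Gamma}\right\}.
\label{tube}
\ee

$iv$) If a transverse cutoff $\Lambda_\perp$ is put on the composite
fields, then $R(t,p)$, and $\chi(\omega,p)$ with $\delta>0$, converge as
$\Lambda_\perp\to\infty$ uniformly in all real momenta.

$v$) In a ground state, the exact inverse propagator of $\sigma$ and $\pi$
at $\im\omega>0$ is analytic at every real $p$ and satisfies
\be
\|D^{-1}(\omega,p)\|\leq\frac NG\,\frac{|\omega|}{\im\omega}.
\label{1PI}
\ee

Statements $iii$)--$v$) are what we mean by the absence of UV/IR mixing.
The nonplanar self-energy of a conventional NCFT, proportional to
$1/[\Lambda_\perp^{-2}+(\theta p)^2]$ \cite{MRS}, violates them at every
frequency. The restriction to $\im\omega>0$ is needed to stay away from
physical singularities such as the pion pole. For the propagator it
includes all positive Euclidean frequencies.

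We begin with $i$). The maps
${\cal D}_jA=iN[A,s_{a_j}(x_j,t_j)]$ are derivations with norm at most
$2N$. For a subset $I=\{j_1<\dots<j_q\}$ of $\{1,\dots,k\}$, let
$u_I(t)={\cal D}_{j_q}\cdots{\cal D}_{j_1}\rho(t)$, and let
$u_\emptyset=\rho$. Then $r$ is the expectation value of
$\tr\,\tau_{a_0}u_{\{1,\dots,k\}}$ at $x=y=0$, $t=0$. The Leibniz rule
applied to Eq.~(\ref{eom}) gives
\be
\nabla_tu_I=\lambda\Big[\cB(u_I,\rho)+\cB(\rho,u_I)
+\sum_{\emptyset\neq I'\subsetneq I}\cB(u_{I'},u_{I\setminus I'})\Big].
\label{rec1}
\ee
At $t=t_j$ with $j=\min I$, the innermost commutator is taken at equal
times and is given by Eq.~(\ref{L}). Therefore
\be
u_I(t_j)=L_{a_j,x_j}\,u_{I\setminus j}(t_j),\qquad j=\min I .
\label{rec2}
\ee
Neither equation contains $N$.

Let $W_I$ be the weight (\ref{W}) built from
$\phi_j(x)=\min\{|x-x_j|,A\}/k$, $j\in I$. Here $A$ is an auxiliary
constant that will be sent to infinity. Since
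$W_{I\setminus j}(x_j,y)\leq e^{(1-1/k)|x-x_j|}W_{I\setminus j}(x,y)
\leq e^{|x-x_j|}W_I(x,y)$, Eq.~(\ref{b}) implies
\be
\|L_{a_j,x_j}v\|_{W_I}\leq2e^2\|v\|_{W_{I\setminus j}}.
\label{source}
\ee
We claim that, for $t$ in our time interval and $|I|=q\geq1$,
\be
\|u_I(t)\|_{W_I}\leq C_q\,e^{(2q-1)\Gamma T},\qquad
C_q=2e^2C_{q-1}+\frac12\sum_{q'=1}^{q-1}\binom{q}{q'}C_{q'}C_{q-q'},
\quad C_0=1 .
\label{uI}
\ee
Assume this for smaller sets. By Eq.~(\ref{source}), the initial value
(\ref{rec2}) has norm at most $2e^2C_{q-1}e^{(2q-2)\Gamma T}$. By
Eq.~(\ref{bilinear}), a term with $|I'|=q'$ in the sum in Eq.~(\ref{rec1})
has norm at most $8b\,C_{q'}C_{q-q'}e^{(2q-2)\Gamma T}$. Estimate
(\ref{basic}) then gives Eq.~(\ref{uI}). Letting $A\to\infty$ proves $i$),
in fact as a bound on the norm of the multiple commutator.

For $ii$), let $\hat u_I$ be the Fourier transform of $u_I$ with respect to
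$x_j$, $j\in I$. By Eq.~(\ref{uI}), the integral converges and is bounded
in $x$ and $y$. The functions $\hat u_I$ obey Eqs.~(\ref{rec1}) and
(\ref{rec2}) with $L_{a_j,x_j}$ replaced by
$\hat L_j=\int d\mu(w)\,e^{ip_j\cdot w}L_{a_j,w}$. Since $u_I(x,y)$ is
sesquilinear in the packets $|x\rangle$ and $|y\rangle$, the transverse
integral in $\hat L_j$ can be done with Eq.~(\ref{shift}). It shifts an
argument by $\pm\tilde p_j$ and produces the factor $e^{-p_{j\perp}^2/4}$.
The remaining longitudinal integral has total weight one. Thus
\be
\|\hat L_j\hat u_{I\setminus j}\|_1\leq
2e^{-p_{j\perp}^2/4}\|\hat u_{I\setminus j}\|_1 ,
\ee
and the same induction with $W=1$ gives
$\|\hat u_I\|_1\leq C_qe^{(2q-1)\Gamma T}\prod_{j\in I}
e^{-p_{j\perp}^2/4}$. This accounts for the legs $1,\dots,k$. For the last
leg, put
$g(x_\perp,y_\perp)=\langle\tr\,\tau_{a_0}\hat u_{\{1,\dots,k\}}(x,y)
\rangle$ at $t=z_x=z_y=0$. This function inherits the analyticity of the
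coherent states. Translation invariance gives
$g(x_\perp,x_\perp)=e^{-ip_{0\perp}\cdot x_\perp}R$. Inequality
(\ref{diag}) now supplies the factor $e^{-p_{0\perp}^2/4}$ and proves
$ii$).

For $iii$), we combine Eq.~(\ref{cone}) with the trivial bound
$|r|\leq(2N)^k$. For any $0<\kappa\leq1$,
\be
|r|\leq(2N)^{k(1-\kappa)}(2C_k)^\kappa
\exp\Big[\kappa(2k-1)\Gamma T-\frac\kappa k\sum_j|x_j|\Big].
\label{interp}
\ee
In the retarded region, $|e^{-i\sum\omega_jt_j}|\leq e^{-\delta T}$. At a
point of the domain (\ref{tube}), choose $\kappa/k$ strictly between the
two sides of that inequality. The integral defining $\chi$ then converges
absolutely and uniformly in a neighborhood of the point, which proves
$iii$). Exceptional momenta, at which partial sums of the $p_j$ or their
cross products vanish, play no special role.

For $iv$), we implement the cutoff by averaging each $s_a(w)$ in
Eq.~(\ref{H}) over a transverse ball of radius $1/\Lambda_\perp\leq1$. This
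displaces the points in the two factors of Eq.~(\ref{B}) by at most $1$
each. Estimates (\ref{volume}), (\ref{cone}) and (\ref{interp}) therefore
hold with $b$ replaced by $e^2b$, for all $\Lambda_\perp$. At fixed $X$,
the regularized $V_X$ converges in norm as $\Lambda_\perp\to\infty$. By
Eq.~(\ref{volume}), so do the Heisenberg operators in infinite volume.
Hence $r$ converges pointwise. (If the state depends on $\Lambda_\perp$,
the limit is taken along any sequence for which the states converge
weakly.) By dominated convergence, $r$ converges in the $L^1$ sense, and so
its Fourier transforms converge uniformly.

Finally, consider $v$). For $k=1$, $\chi$ is a $2\times2$ matrix, and the
propagator of the auxiliary fields is $D=(G/N)(1+\lambda\chi)$. In the
Hilbert space built on a ground state we have $H\geq0$. For a complex
vector $v_a$ and real $p$, let
$O=\sum_av_a\int_Xd\mu\,e^{ip\cdot x}s_a(x)$. Equation (\ref{interp})
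justifies the limit
\be
v^\dagger\chi v=\lim_X\frac{N}{\mu(X)}\left\langle
O^\dagger\frac1{H-\omega}O+O\frac1{H+\omega}O^\dagger\right\rangle .
\ee
For $E\geq0$ we have
$\im[\omega/(E\mp\omega)]=E\,\im\omega/|E\mp\omega|^2\geq0$. Therefore
$\im[\omega\,v^\dagger(1+\lambda\chi)v]\geq|v|^2\,\im\omega$. The matrix
$1+\lambda\chi$ is thus invertible, with the bound (\ref{1PI}). The
analyticity of its inverse follows from $iii$).

Statement $i$) also sharpens the dimensional reduction for odd $d$. In
physical units, the commutator of two composites is exponentially small
outside a cone whose velocity in the $l$-th plane is
\be
v_l=\Gamma\ell_l=\frac{16b+1}{2\sqrt\pi}\;\tilde G\,\Lambda\ell_l,\qquad
\tilde G=G\nu_\perp .
\ee
In the continuum limit of Refs.~\cite{Elias,GM}, $\Lambda\to\infty$ at
fixed $\Lambda\ell_l$, and the coupling
$\tilde G\simeq2\pi/\ln(\Lambda^2/m^2)$ tends to zero. Hence $v_l\to0$. At
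any fixed time and nonzero transverse separation, the commutator vanishes
exponentially in $\Lambda$, which no power-like renormalization of the
fields can compensate. The decoupling of different transverse points,
derived in Ref.~\cite{GM} from the large $N$ action, thus holds for every
$N$ and in every state.

\section{The NJL model at finite $N$ as a NCFT: The large $N$ limit}
\label{s5}

The $c$-number equation (\ref{star}) has the static solutions
\be
\rho^\varphi=\frac12\Big(1-\frac{h^\varphi}{E}\Big),\qquad
h^\varphi=\tau_3k_z-mF\,(\tau_1\cos\varphi+\tau_2\sin\varphi),\qquad
E=\sqrt{k_z^2+m^2F^2}.
\label{saddle}
\ee
For even $d$ one has $k_z=0$, $F=1$ and $m=\lambda$. For odd $d$, the mass
$m$ is the unique positive root of the gap equation \cite{GMS}
\be
\frac1G=\nu_\perp\int\frac{dk_z}{2\pi}\,\frac{F^2}{E}.
\label{gap}
\ee
We define $r^{\rm tree}$ and $R^{\rm tree}$ by solving Eqs.~(\ref{rec1})
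and (\ref{rec2}) with $\rho(t)$ replaced by $\rho^\varphi$ and averaging
the result over $\varphi$. For ordered times these equations are the
successive variations of the classical equation (\ref{star}) with respect
to the sources. They therefore generate the retarded tree diagrams of the
NCFT of Ref.~\cite{GM}.

In a translationally invariant state, the energy density per color is
\be
\varepsilon=\varepsilon_0-\frac{\lambda\nu}{2}\langle s_1^2+s_2^2\rangle,
\qquad \varepsilon_0=\nu_\perp\int\frac{dk_z}{2\pi}\,|k_z|\,n(k_z).
\label{energy}
\ee
Here $n(k_z)$ is the occupation number of particles plus antiparticles, and
$\varepsilon_0=0$ for even $d$. Let $\varepsilon_{\rm cl}$ be the value of
this expression for $\rho=\rho^\varphi$. By a vacuum we mean a ground state
that is invariant under translations and chiral rotations and has
$\varepsilon\leq\varepsilon_{\rm cl}$. Appendix A shows that a vacuum
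exists for every $N$. We make no assumption about symmetry breaking. If the
chiral symmetry is broken, our vacuum is the average over the degenerate
ones.

We will show that, for any sequence of vacua at fixed $G$, $B^l$ and
$\Lambda$, and for all $k$ and all times,
\be
\lim_{N\to\infty}\ \sup_{p\ {\rm real}}
\left|R(t,p)-R^{\rm tree}(t,p)\right|=0 .
\label{limit}
\ee
For even $d$ we will obtain the stronger result
\be
\left|R(t,p)-R^{\rm tree}(t,p)\right|\leq\frac{C\,e^{CmT}}{\sqrt N}.
\label{rate}
\ee
From now on, $C$ denotes constants that depend only on $k$ and $d$.

Equation (\ref{rec1}) is a linear Volterra equation for $u_I$. Solving it
by iteration for successively larger $I$, we obtain
\be
r=\sum_q\int d\Xi_q\,\langle\rho(\xi_1)\cdots\rho(\xi_q)\rangle .
\label{series}
\ee
Here $\xi=(\alpha,\beta,x,y,t)$ labels an entry of $\rho$, and the complex
measures $\Xi_q$ do not depend on $N$. The function $r^{\rm tree}$ is given
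by the same series, with the expectation values replaced by
$\int(d\varphi/2\pi)\,\rho^\varphi(\xi_1)\cdots\rho^\varphi(\xi_q)$. Let
$\Delta_q$ be the difference of these two quantities.

Each term of the series contains a product of kernels $K(x,w)$. Let $S$ be
the sum of the corresponding distances $|x-w|$. For even $d$, all the
arguments of the $\rho(\xi_j)$ lie within the distance $S$ of the origin.
To majorize the series, we take the moduli of all coefficients, replace
each $K(x,w)$ by $|K(x,w)|e^{|x-w|}$, and replace each entry of $\rho$ by
the number $2$. The new kernel still obeys Eq.~(\ref{b}), with larger
constants. The proof of Eq.~(\ref{uI}) therefore applies to the majorant
and gives
\be
\sum_q2^q\int|d\Xi_q|\,e^S\leq C\,e^{C\lambda T}\,e^{-\sum_j|x_j|/k}.
\label{major}
\ee

For even $d$, it is shown in Appendix A that
\be
|\Delta_q|\leq C\,q^2(1+S)\,e^{\Gamma T}N^{-1/2}.
\label{mono}
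\ee
Inserting this into the series, using Eq.~(\ref{major}) and integrating
over the $x_j$, we get Eq.~(\ref{rate}). For odd $d$, it is shown in
Appendix B that $\Delta_q\to0$ at fixed arguments. Since
$|\Delta_q|\leq2$, Eq.~(\ref{limit}) follows from Eq.~(\ref{major}) by
dominated convergence.

As an example, take the two-point function for even $d$. A source $J_1$
commutes with $\rho^0=(1+\tau_1)/2$ and has no effect. For a source
$J_2e^{ip\cdot x}$, write
$\delta\rho=\frac12(y_2\tau_2+y_3\tau_3)P[e^{ip\cdot w}]$. Then
$\delta s_2=y_2e^{-p^2/2}e^{ip\cdot x}$, and Eq.~(\ref{star}) becomes
$\dot y_2=2my_3$, $\dot y_3=-2m(1-e^{-p^2/2})y_2+2J_2$. After the average
over $\varphi$,
\be
\chi^{\rm tree}_{aa'}=\delta_{aa'}\,
\frac{2m\,e^{-p^2/2}}{E_\pi^2-\omega^2},\qquad
E_\pi=2m\sqrt{1-e^{-p^2/2}} .
\label{pion}
\ee
The small and large momentum limits of $E_\pi$ are the two dispersion
relations quoted in Ref.~\cite{GM}. Equations (\ref{cone}) and
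(\ref{limit}) give $\chi\to\chi^{\rm tree}$ for $\im\omega>\Gamma$. By
Eq.~(\ref{1PI}), the matrices $(1+\lambda\chi)^{-1}$ are locally bounded
uniformly in $N$, so the Vitali theorem extends the convergence to all
$\im\omega>0$. At every real momentum, the exact spectral weight thus
concentrates on the pion branch as $N\to\infty$. At small imaginary $p$,
the pole in Eq.~(\ref{pion}) lies at $\im\omega=\sqrt2\,m|\im p|$. The
boundary $\im\omega=\Gamma|\im p|$ of the domain (\ref{tube}) differs from
this line only by a numerical factor.

\section{The NJL model at finite $N$ as a NCFT: Beyond maximal rank}
\label{s6}

Statements $i$)--$v$) remain true when only $n<[d/2]$ of the $B^l$ are
nonzero. In this case $\eta=\Lambda$, $\Gamma=C(\lambda+\Lambda)$, and the
constants $C_k$ depend also on $d$.

Now $z$ has $d-2n\geq2$ components,
$\nu=\nu_\perp(\Lambda/2\sqrt\pi)^{d-2n}$, and the spinors have more
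components. The free Hamiltonian is $h_0=\alpha\cdot k_z$, with
anticommuting Dirac matrices $\alpha$. The only new point is that wave
packets spread. We therefore evaluate $\rho$ on the larger family of
vectors $e^{i\vartheta h_0}|x\rangle\otimes\varsigma$, where $\vartheta$ is
real and $\varsigma$ is a unit spinor. The free evolution shifts
$\vartheta$ by $t$. In the Gaussian integral for the overlap, shift
$k_z\to k_z+ik'$ and use
$\|e^{i\vartheta\alpha\cdot(k_z+ik')}\|\leq e^{|\vartheta||k'|}$.
Optimizing over $k'$ gives
\be
\|\langle w|e^{i\vartheta h_0}|x\rangle\|\leq
\exp\left[-\frac14(x_\perp-w_\perp)^2
-\frac{\Lambda^2}{4}\big(|z_x-z_w|-|\vartheta|\big)_+^2\right],
\ee
where $(\cdot)_+$ is the positive part. This kernel obeys both inequalities
(\ref{b}) with the right hand sides replaced by
$Ce^{2\Lambda|\vartheta|}$.

In the definition of $\|u\|_W$, we now multiply $W$ by
$e^{2\Lambda(|\vartheta|+|\vartheta'|)}$, where $\vartheta$ and
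$\vartheta'$ belong to the two arguments. The intermediate packets
$|w\rangle$ in Eqs.~(\ref{L}) and (\ref{B}) have $\vartheta=0$. Hence the
bounds on $\cB$, $L_{a,w}$ and $\hat L_j$ hold with new numerical
constants, while $\|U_tu\|_W\leq e^{4\Lambda|t|}\|u\|_W$. The arguments of
Sections~\ref{s3} and \ref{s4} then go through with these bounds.

\section{Conclusion}
\label{s7}

We have shown that the NJL model on the LLL defines a NCFT without UV/IR
mixing for every number of colors, every coupling and every $d\geq2$. Its
exact retarded functions are analytic in the domain (\ref{tube}), and they
are damped by the same form factors as the vertices of Ref.~\cite{GM}. For
a field of maximal rank, the model needs no cutoff if $d$ is even, its
transverse points decouple in the continuum limit if $d$ is odd, and its
vacuum functions tend to those of the tree level NCFT as $N\to\infty$.

Why does the argument fail for a conventional NCFT, which has the same star
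product? There the field at the point $w$ couples to the Weyl transform of
a $\delta$-function, which is proportional to the reflection about $w$.
This operator acts on a distant packet $|x\rangle$ as strongly as on a
nearby one, so the analog of the constant $b$ is infinite. In the NJL model
the reflection is replaced by the projector $|w\rangle\langle w|$, and $b$
is finite. The Pauli principle bounds the composite fields, and this turns
the finiteness of $b$ into a nonperturbative statement.

Several questions are not settled here. We have worked on the LLL, and we
have not removed the longitudinal cutoff at a fixed magnetic field. Our
bounds do not describe the static limit, and we have not proved chiral long
range order at finite $N$. For odd $d$, we have no rate of convergence in
Eq.~(\ref{limit}).

\vspace{8mm}
\centerline{\bf APPENDIX A}
\vspace{8mm}

Here we construct a vacuum and then prove Eq.~(\ref{mono}) for even $d$.

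Let $X$ be a product of large discs and, for odd $d$, a long interval, with
physical volume $|X|$. In the Fock space built on the free Dirac sea
$\rho_{\rm sea}$, we have $H_0\geq0$, and $V_X$ is bounded. Let $\Theta$ be
the projector on the Landau orbitals in $X$, multiplied by a smooth cutoff
function of $z$. Consider the quasi-free state with the one-particle
density matrix
$\Theta\rho^0\Theta+\sqrt{1-\Theta^2}\,\rho_{\rm sea}\sqrt{1-\Theta^2}$.
The boundary contributes only a surface term to its energy, and
$\langle s_a^2\rangle\geq\langle s_a\rangle^2$. The bottom of the spectrum
of $H_0+V_X$ is therefore at most $N|X|(\varepsilon_{\rm cl}+o(1))$.

Choose a vector whose spectral support lies within $o(1)$ of the bottom.
Average the corresponding state over translations by the points of $X$ and
over chiral rotations, and take a weak limit point as $X$ grows. The limit
is invariant. It has $\varepsilon\leq\varepsilon_{\rm cl}$, because the
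kinetic energy is an integral of nonnegative occupation numbers and is
lower semicontinuous. A state is a ground state if and only if it is
annihilated by all the operators $\int dt\,f(t)A(t)$ with strictly negative
energy transfer, and it is then stationary (Ref.~\cite{BR}, Proposition
5.3.19). For a given $f$, our vector has this property with respect to
$H_0+V_X$ once $X$ is large. By Eq.~(\ref{volume}), the property passes to
the limit.

Now let $d$ be even, and let $\Omega$ be the vector representing a vacuum,
extended if necessary to the full fermion algebra. The condition
$\varepsilon\leq\varepsilon_{\rm cl}$ says that
$\langle s_1^2+s_2^2\rangle\geq1$. Put $M_x=s_1(x)\tau_1+s_2(x)\tau_2$.
Moving $M_x$ past a fermion operator costs $O(1/N)$. Using $\tr\,M_x=0$,
$\tr\,M_x\rho(x,x)=s_1^2+s_2^2$ and $M_x^2=s_1^2+s_2^2+O(1/N)$, we find
\begin{align}
&\frac1N\sum_i\left(\|(1-M_x)c_i(x)\Omega\|^2
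+\|c_i^\dagger(x)(1+M_x)\Omega\|^2\right)\nonumber\\
&\qquad=\left\langle\tr\left[(1-M_x)^2\rho(x,x)
+(1+M_x)^2(1-\rho(x,x))\right]\right\rangle+O(1/N)\nonumber\\
&\qquad=2\langle1-s_1^2-s_2^2\rangle+O(1/N)\leq C/N .
\label{deficit}
\end{align}

For a matrix $A$ of polynomials of fixed degree in $\rho$, write
$A\approx0$ if all its entries satisfy
$\|A_{\alpha\beta}\Omega\|\leq CN^{-1/2}$. Since commutators are $O(1/N)$,
this relation survives multiplication by such polynomials from either side.
It also survives Hermitian conjugation, because
$\|A^\dagger\Omega\|^2-\|A\Omega\|^2=\langle[A,A^\dagger]\rangle$. Note
that $K\delta_{\alpha\beta}-\rho_{\alpha\beta}
=N^{-1}\sum_ic_{i\alpha}(x)c^\dagger_{i\beta}(y)$. Equation
(\ref{deficit}) and the Schwarz inequality for the color sum then give,
uniformly in $x$ and $y$,
\be
(1-M_x)\rho(x,y)\approx0,\qquad [K(x,y)-\rho(x,y)](1+M_y)\approx0 .
\label{two}
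\ee
The conjugate of the first relation, with $x$ and $y$ interchanged, is
$\rho(x,y)(1-M_y)\approx0$. Combining it with the second relation, and then
conjugating once more, we obtain
\be
2\rho(x,y)\approx K(x,y)(1+M_y),\qquad
2\rho(x,y)\approx K(x,y)(1+M_x).
\label{rigid}
\ee

This has three consequences. First, Eqs.~(\ref{two}) and (\ref{rigid}) at
$x=y$ give $M_x^2\approx1$. Second, $M_x\approx M_y$ for $|x-y|\leq1$, so
that $\|(M_x-M_0)\Omega\|\leq C(1+|x|)N^{-1/2}$ by the triangle inequality.
Third, $M_0$ is almost static. Indeed, insert Eq.~(\ref{rigid}) into
$\partial_t\rho(0,0)=\lambda\cB(\rho,\rho)(0,0)$. The integrand becomes
$\frac i2|K(0,w)|^2\sum_as_a(w)\circ[\tau_a,M_w]=0$, with an error of at
most $C|K(0,w)|N^{-1/2}$ on $\Omega$. Hence
$\lambda^{-1}\partial_tM_0\approx0$. Since the state is stationary, we
conclude that for $|x|,|y|\leq S$ and $|t|\leq T$,
\be
\|[\rho(x,y;t)-\bar\rho(x,y)]\Omega\|\leq C(1+S+\lambda T)N^{-1/2},\qquad
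\bar\rho(x,y)=\tfrac12K(x,y)(1+M_0),
\label{close}
\ee
where $M_0$ is taken at $t=0$.

In $\langle\rho(\xi_1)\cdots\rho(\xi_q)\rangle$ we replace the factors by
$\bar\rho$ one at a time, starting from the right. Each difference
$\rho-\bar\rho$ is commuted through the factors $\bar\rho$ on its right and
then estimated by Eq.~(\ref{close}). By Eq.~(\ref{uI}) with $|I|=1$, each
commutator is at most $Ce^{\Gamma T}/N$. What remains is a number times a
word in $Z=\rho_{12}(0,0)$ and $Z^\dagger$. By chiral invariance, its
expectation value vanishes unless $Z$ and $Z^\dagger$ occur equally often,
say $j$ times. In that case we reorder the word into $(Z^\dagger Z)^j$ at a
cost of $O(q^2/N)$ and use $Z^\dagger Z\approx1/4$, which follows from
$M_0^2\approx1$. The result, $4^{-j}$, is the average over $\varphi$ of the
same word with $Z=e^{-i\varphi}/2$. Adding the errors gives
Eq.~(\ref{mono}).

\vspace{8mm}
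\centerline{\bf APPENDIX B}
\vspace{8mm}

Here we prove that $\Delta_q\to0$ for odd $d$. The main step is to show
that the solutions (\ref{saddle}) are the only minima of the classical
energy density, even when inhomogeneous configurations are allowed. The
decomposition of the energy used for this is modeled on those for the
Hartree--Fock vacuum and the BCS functional \cite{BCS}.

We regard $\rho$ at $t=0$ as a sesquilinear form on the one-particle space,
with $0\leq\rho(f,f)\leq\|f\|^2$. Take any sequence $N\to\infty$ along
which all its moments converge. Modulo sequences of operators that tend to
zero in norm, the entries of $\rho$ generate a commutative $C^*$-algebra.
Its characters are one-particle operators $g$ with $0\leq g\leq1$. The
limiting moments are therefore those of a probability measure on such
operators, and we denote its average by $\mathbb E$. The measure is
invariant under translations and chiral rotations. By lower semicontinuity,
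its energy density obeys $\varepsilon\leq\varepsilon_{\rm cl}$.

If an operator $A$ depends covariantly on $g$, then $\mathbb EA$ commutes
with all magnetic translations and is a matrix function of $k_z$. The
functional
$\cT(A)=\nu_\perp\int(dk_z/2\pi)\,\tr\,(\mathbb EA)(k_z)$ is the usual
trace per unit volume, which is faithful and cyclic \cite{BES}. Put
$Q=g-\rho^0$, $Y=Q_{12}$ and $y(x)=\langle x|Y|x\rangle$, so that
$\delta s_1-i\delta s_2=2y$. Expanding Eq.~(\ref{energy}) around $\rho^0$
gives
$\varepsilon-\varepsilon_{\rm cl}=\cT(h^0Q)-2\lambda\nu\,\mathbb E|y|^2$.
We have $h^0=E(1-2\rho^0)$ and
$(1-\rho^0)Q(1-\rho^0)-\rho^0Q\rho^0=g-g^2+Q^2$. Therefore
\be
\varepsilon-\varepsilon_{\rm cl}=\cT[E(g-g^2)]+\cT[E(Q_{11}^2+Q_{22}^2)]
+\Big\{\cT[E(YY^\dagger+Y^\dagger Y)]-2\lambda\nu\,\mathbb E|y|^2\Big\}.
\label{squares}
\ee

The first two terms are nonnegative. To treat the third, put
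$\tilde Y=E^{1/4}YE^{1/4}$ and $\tilde P=E^{-1/4}P[y]E^{-1/4}$. Then
\be
\cT[E(YY^\dagger+Y^\dagger Y)]\geq2\cT(\tilde Y^\dagger\tilde Y),\qquad
\cT(\tilde P^\dagger\tilde Y)=\nu\,\mathbb E|y|^2 .
\ee
Let $d\mu_y(p)$ be the spectral measure of the stationary random field
$y(x)$; its total mass is $\mathbb E|y|^2$. From Eq.~(\ref{shift}),
\be
\cT(\tilde P^\dagger\tilde P)=\nu_\perp\int d\mu_y(p)\,e^{-p_\perp^2/2}
\int\frac{dk_z}{2\pi}\,\frac{F(k_z)F(k_z+p_z)}{\sqrt{E(k_z)E(k_z+p_z)}}
\leq\frac{\mathbb E|y|^2}{G}.
\label{bubble}
\ee
The last step uses the Schwarz inequality in $k_z$ and the gap equation
(\ref{gap}). It is strict unless $\mu_y$ is concentrated at $p=0$. The
Schwarz inequality for $\cT$ now gives
$\cT(\tilde Y^\dagger\tilde Y)\geq G\nu^2\,\mathbb E|y|^2
=\lambda\nu\,\mathbb E|y|^2$. Thus the third term in Eq.~(\ref{squares}) is
nonnegative too.

Since $\varepsilon\leq\varepsilon_{\rm cl}$, all three terms vanish. With
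probability one, then, $g^2=g$, $Q_{11}=Q_{22}=0$, the field $y$ is
constant, and $\tilde Y$ is proportional to $\tilde P$. Hence $g_{12}$ is a
number times $mF/2E$, and $g^2=g$ forces this number to have modulus one.
This means that $g=\rho^\varphi$. By chiral invariance, $\varphi$ is
uniformly distributed. The limit is the same for every sequence, so
$\Delta_q\to0$ when all the times are zero.

For $|t|<1/(8b\lambda)$, the iteration of Eq.~(\ref{eom}) expresses
$\rho(t)$ as a series in the entries of $\rho(0)$. Its coefficients do not
depend on $N$, and it is majorized by the series for
$(1-8b\lambda|t|)^{-1}$. Since $\rho^\varphi$ is a static solution, it
follows that $\|[\rho(t)-\rho(0)]\Omega\|\to0$ for each entry. Stationarity
and the triangle inequality extend this to all $t$. The commutator of
$\rho(t)$ with an entry of $\rho(0)$ obeys Eq.~(\ref{linear}) with
${\cal J}=0$, so its norm is at most $2e^{\Gamma|t|}/N$. As in Appendix A,
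we can therefore set the times to zero in one factor after another. This
completes the proof.

\end{document}
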